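\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[body={15cm,21.5cm},centering]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}

\newcommand{\secf}{\boldsymbol{I\!I}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\Sym}{\R^{2\times2}_{\mathrm{sym}}}
\newcommand{\av}{\mathrm{av}}
\newcommand{\ho}{\mathrm{hom}}
\newcommand{\rel}{\mathrm{rel}}
\newcommand{\iso}{\mathrm{iso}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\wto}{\rightharpoonup}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
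\DeclareMathOperator{\Div}{div}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1.}}

\title{Homogenization of the nonlinear bending theory for prestrained plates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We homogenize Kirchhoff's bending energy for plates whose stiffness and spontaneous curvature vary periodically on a scale $\e$. Unless the residual bending moment is in equilibrium, the plate corrugates on this scale, and the corrugations compete with macroscopic bending. For the inextensible plate we compute the $\Gamma$-limit and show that it is \emph{nonlocal}: it involves an optimization over families of non-crossing chords. For a three-dimensional plate of thickness $h$ with $\e^3\ll h\ll\e^2$ we find a different limit. It is local, and its density grows \emph{linearly} at the flat state, so that a purely elastic plate acquires a yield moment. The three-dimensional lower bound requires a structural condition on the material, which holds for laminates, for isotropic composite bilayers, and for every prestrain in a plate of constant stiffness. The matching upper bound is proved for a class of deformations that contains all cylinders and all isometries of moderate curvature.
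\end{abstract}

\maketitle

\section{Introduction}

This article concerns the periodic homogenization of Kirchhoff's nonlinear plate theory in the presence of a prestrain. Let $S\subset\R^2$ be a bounded convex domain. We write $W^{2,2}_\iso(S)$ for the set of $u\in W^{2,2}(S,\R^3)$ with $\nabla u^t\nabla u=\id$, and $\secf_{ij}=\partial_i\partial_ju\cdot n$ for the second fundamental form, where $n$ is the unit normal. A plate made of layers that swell or expand differently has a preferred curvature $B$. If the plate is a periodic composite, its bending energy is
\begin{equation}\label{eq:Ee}
\E^\e(u):=\int_SQ\big(\tfrac x\e,\secf(x)-B(\tfrac x\e)\big)\,dx\qquad\text{for }u\in W^{2,2}_\iso(S).
\end{equation}
All functionals are extended by $+\infty$ to $L^2$. We put $Y=[0,1)^2$ and $\Y=\R^2/\Z^2$, and denote averages over $Y$ by $\langle\cdot\rangle$.

\begin{assumption}\label{ass}
$Q(y,A)=\mathbb L(y)A:A$ is a quadratic form on $\Sym$, measurable and $Y$-periodic in $y$, with $\alpha|A|^2\le Q(y,A)\le\alpha^{-1}|A|^2$ for some $\alpha>0$. Moreover $B\in L^\infty(\Y,\Sym)$.
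\end{assumption}

We call $M:=\mathbb LB$ the residual moment.

The case $B=0$ was treated by Neukamm and Olbermann \cite{NO}. They showed that, where the limit surface is curved, its second fundamental form can oscillate only across the asymptotic lines, and they deduced that the $\Gamma$-limit is a local functional. They left open which oscillations are possible where the limit is flat. For $B=0$ this does not matter, since a flat region stores no energy. With prestrain it is the main issue. A flat region can lower its energy by corrugating, but the corrugations run along straight lines which cross the whole plate and may not cross any other asymptotic line.

To state the limit we need the energy of a plate that bends and corrugates in a single direction $T\in\mathcal S^1$. Let $X_T$ be the space of those $\kappa\in L^2(\Y)$ that depend only on $T\cdot y$, and set
\begin{equation}\label{def:fT}
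\begin{aligned}
f_T(\mu)&:=\min\big\{\langle Q(\cdot,\kappa\,T\otimes T-B)\rangle\,:\,\kappa\in X_T,\ \langle\kappa\rangle=\mu\big\},\\
f_\av(A)&:=\langle Q(\cdot,A-B)\rangle,\qquad c_0:=f_\av(0).
\end{aligned}
\end{equation}

\begin{definition}\label{def:lam}
A \emph{chord} is a non-empty intersection of $S$ with a line. A \emph{lamination} is a (possibly empty) family $\Lambda$ of pairwise disjoint chords whose union $S_\Lambda$ is relatively closed in $S$. For $x\in S_\Lambda$ we let $T(x)$ be a unit normal of the chord through $x$. We say that $\Lambda$ is \emph{compatible} with $u\in W^{2,2}_\iso(S)$ if
\[
\secf=(\tr\secf)\,T\otimes T\quad\text{a.e. in }S_\Lambda,\qquad\secf=0\quad\text{a.e. in }S\setminus S_\Lambda.
\]
\end{definition}

A compatible lamination is determined by $u$ where $\secf\neq0$, but not on the flat part. The limiting functional is
\begin{equation}\label{def:Ehom}
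\E^\ho(u):=\min_{\Lambda\text{ compatible with }u}\Big\{\int_{S_\Lambda}f_{T(x)}(\tr\secf(x))\,dx+c_0|S\setminus S_\Lambda|\Big\}.
\end{equation}

\begin{theorem}\label{T:1}
Under Assumption~\ref{ass} the minimum in \eqref{def:Ehom} is attained, and the following holds as $\e\downarrow0$.
\begin{enumerate}[(a)]
\item If $\E^\e(u^\e)$ is bounded, then, up to translations and a subsequence, $u^\e$ converges in $L^2$ to some $u\in W^{2,2}_\iso(S)$.
\item If $u^\e\to u$ in $L^2$, then $\liminf\E^\e(u^\e)\ge\E^\ho(u)$.
\item For every $u$ there are $u^\e\to u$ in $L^2$ with $\E^\e(u^\e)\to\E^\ho(u)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:1}
$\E^\ho$ has the form $\int_SF(x,\secf)\,dx$ on $W^{2,2}_\iso(S)$ if and only if $\Div\Div M=0$ on $\Y$.
\end{corollary}

Thus a constant $B$ in a plate of variable stiffness is already enough, in general, to make the limit nonlocal.

The nonlocality comes from exact inextensibility, and one should ask whether a three-dimensional plate of thickness $h\ll\e$ shares it. Our second and main result, Theorem~\ref{T:2} in Subsection~\ref{S:3d}, shows that for $\e^3\ll h\ll\e^2$ it does not. Such a plate is too thin to bend across its corrugations, but thick enough for the corrugations to end. It bends by splitting into flat corrugated regions and narrow curved strips. The resulting energy density is not quadratic.

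Three ideas enter the proofs. First, laminations form a compact space. The asymptotic lines of a sequence $u^\e$ therefore have a limit even where $u$ is flat, and this limit carries all oscillations. Second, in three dimensions there are no asymptotic lines, but the curvature averaged over many cells is almost of rank one. We use \v Sver\'ak's quasiconvex functions \cite{Sv} to show that the macroscopic curvature must then be supplied by cells that are bent in exactly its direction. Third, we give an explicit solution of a Monge--Amp\`ere equation that terminates a corrugation along any line with a strain of order $\e^3$.

The paper is organized as follows. Subsection~\ref{S:cell} evaluates \eqref{def:fT}, and Subsection~\ref{S:3d} states the three-dimensional result and compares it with earlier work. Section~\ref{S:2} collects preliminaries. In Section~\ref{S:3} we analyze the oscillations of the curvature. Sections~\ref{S:4} and~\ref{S:5} contain the proofs of the two theorems.

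\subsection{Homogenization formula and corrugations}\label{S:cell}
We call $T$ \emph{rational} if it is parallel to a vector in $\Z^2\setminus\{0\}$. For other $T$ the space $X_T$ consists of constants, and $f_T(\mu)=f_\av(\mu T\otimes T)$. In general, let $a_T$ and $m_T$ be the orthogonal projections of $Q(\cdot,T\otimes T)$ and $M:T\otimes T$ onto $X_T$, that is, their averages along the lines normal to $T$. Put
\[
q_T:=\langle1/a_T\rangle^{-1},\qquad b_T:=q_T\langle m_T/a_T\rangle,\qquad g_T:=\langle m_T^2/a_T\rangle-b_T^2/q_T.
\]
The energy in \eqref{def:fT} equals $c_0+\langle a_T\kappa^2-2m_T\kappa\rangle$. Its minimizer and minimum are
\begin{equation}\label{eq:fT}
\kappa_T(\mu,y)=\frac{m_T(y)+q_T\mu-b_T}{a_T(y)},\qquad f_T(\mu)=q_T\mu^2-2b_T\mu+c_0-g_T.
\end{equation}
So $g_T\ge0$ is the energy that a flat plate gains by corrugating in direction $T$. It lies between $\alpha$ and $\alpha^{-1}$ times the variance of $m_T$. These variances, summed over all pairs $\pm T$, add up to
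\[
\sum_{k\in\Z^2\setminus\{0\}}|k|^{-4}\,|\hat M(k):k\otimes k|^2<\infty .
\]
Consequently $g_*:=\max_Tg_T$ exists, and $g_*=0$ if and only if $\Div\Div M=0$. If $g_*>0$, then the set $\mathcal T_*$ of optimal directions is finite and
\begin{equation}\label{eq:gap}
g':=\sup\{g_T:T\notin\mathcal T_*\}<g_*.
\end{equation}
We put $f_*:=c_0-g_*$. On the cone $\mathcal C:=\{A\in\Sym:\det A=0\}$ we define
\[
f(\mu T\otimes T):=f_T(\mu)\quad\text{for }\mu\ne0,\qquad f(0):=f_* .
\]
The function $f$ is lower semicontinuous, because weak limits of functions in $X_{T_n}$ lie in $X_T$ when $T_n\to T$.

\subsection{Relation to 3d nonlinear elasticity}\label{S:3d}
Let $I=(-\frac12,\frac12)$ and $\nabla_hv=(\partial_1v,\partial_2v,h^{-1}\partial_3v)$. We regard $2\times2$ matrices as $3\times3$ matrices by adding zeros. For $v\in W^{1,2}(S\times I,\R^3)$ let
\[
\E^{\e,h}(v):=\frac1{h^2}\int_{S\times I}W\Big(\tfrac x\e,\nabla_hv\,\big(\id+hx_3B(\tfrac x\e)\big)\Big)\,dx\,dx_3 .
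\]
Here $W:\Y\times\R^{3\times3}\to[0,\infty]$ is Borel measurable and frame-indifferent, with $W(y,F)\ge c\dist^2(F,SO(3))$ for some $c>0$. We assume that $W(y,\id+G)=Q_3(y,G)+o(|G|^2)$ uniformly in $y$, with uniformly bounded quadratic forms $Q_3$. Then
\[
Q(y,A):=\tfrac1{12}\min_{d\in\R^3}Q_3(y,A+d\otimes e_3)
\]
satisfies Assumption~\ref{ass}.

Suppose that a fraction $\theta$ of the plate carries all the curvature, while the rest is flat and optimally corrugated. Minimizing $\theta f_T(\mu/\theta)+(1-\theta)f_*$ over $\theta\in(0,1]$ leads to
\begin{equation}\label{def:frel}
f^\rel(\mu T\otimes T):=
\begin{cases}
f_*-2b_T\mu+2\sqrt{q_T(g_*-g_T)}\,|\mu|&\text{if }q_T\mu^2\le g_*-g_T,\\
f_T(\mu)&\text{otherwise.}
\end{cases}
\end{equation}
This function is convex in $\mu$, and $f^\rel\le f$. We set $\E^\rel(u):=\int_Sf^\rel(\secf)\,dx$ for $u\in W^{2,2}_\iso(S)$.

We need a condition on the material and a condition on the deformation. The first is:
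\begin{itemize}
\item[(M)] There is an affine function $\ell$ on $\Sym$ with $\ell\le f$ on $\mathcal C$ and $\ell(0)=f_*$.
\end{itemize}
For the second, let $\Lambda_u$ be the lamination formed by the asymptotic lines of $u$ (see Lemma~\ref{L:geo}), and let $Z_T$ be the union of its chords with normal $T$. The \emph{conical part} $K$ of $u$ is $S_{\Lambda_u}$ without the countably many sets $Z_T$ of positive measure. Almost everywhere on $K$ the direction $T(x)$ is not rational. We write $Q_\av(A):=\langle Q(\cdot,A)\rangle$.
\begin{itemize}
\item[(D)] $K$ is the disjoint union of two Borel sets $K_-$ and $K_+$, both unions of chords of $\Lambda_u$, with $Q_\av(\secf)\le g_*$ a.e. in $K_-$ and $Q_\av(\secf)\ge g_*$ a.e. in $K_+$.
\end{itemize}
Condition (D) holds for every $u$ without conical part, for every $u$ with $\|\secf\|_{L^\infty}^2\le\alpha g_*$, and for all $u$ if $g_*=0$.

\begin{theorem}\label{T:2}
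Let $h\downarrow0$ and $\e=\e(h)\to0$ with $h/\e^2\to0$.
\begin{enumerate}[(a)]
\item If $\E^{\e,h}(v^h)$ is bounded, then, up to translations and a subsequence, $v^h$ converges in $L^2(S\times I)$ to some $u\in W^{2,2}_\iso(S)$.
\item Assume (M). If $v^h\to u$ in $L^2$, then $\liminf\E^{\e,h}(v^h)\ge\E^\rel(u)$.
\item Assume that $\e^3/h\to0$ or $g_*=0$. If $u\in W^{2,2}_\iso(S)$ satisfies (D), there are $v^h\to u$ in $L^2$ with $\limsup\E^{\e,h}(v^h)\le\E^\rel(u)$.
\end{enumerate}
\end{theorem}

For example, let $Q(A)=|A|^2$ and $B(y)=\sqrt2\beta\sin(2\pi y_1)\,e_1\otimes e_1$ with $\beta>0$. Then $f^\rel(A)=|A|^2$ for $T=\pm e_1$. In every other direction $f^\rel(A)=2\beta|A|$ as long as $|A|\le\beta$.

\begin{remark}\label{R:M}
Condition (M) holds in each of the following cases.
\begin{enumerate}[(1)]
\item $Q$ is independent of $y$, or $g_*=0$. Then $b_T=\langle M\rangle:T\otimes T$, and we may take $\ell(A)=f_*-2\langle M\rangle:A$.
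\item $Q$ and $B$ depend only on $y_1$. Then $f=f_\av$ off the line $\R\,e_1\otimes e_1$, and $f_{e_1}(0)=f_*$. On that line the tangent of $f_{e_1}$ at $0$ lies below the convex function $f_\av$. By the Hahn--Banach theorem it extends to an affine minorant of $f_\av$.
\item $Q(y,A)=a(y)Q_0(A)$ with $Q_0$ isotropic, and $B$ is a constant multiple of $\id$. Then $m_T=c\,a_T$ and $f_T(\mu)=c'+q_T(\mu-c)^2$, with $c,c'$ independent of $T$. Take for $\ell$ the tangent at $0$ of $A\mapsto c'+(\inf_Tq_T)(\tr A-c)^2$.
\end{enumerate}
Theorem~\ref{T:2} falls short of a full $\Gamma$-convergence statement when $g_*>0$. We do not know the limit if (M) fails, if the curvature crosses the threshold in (D) along the asymptotic lines of a cone, or if $h$ is a power of $\e$ with $h\le\e^3$.
\end{remark}

The restriction (D) plays no role for minimizers under small loads. The next statement shows the effect of the yield moment: below a critical load, the plate bends only about finitely many axes, which are fixed by the microstructure.

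\begin{corollary}\label{C:2}
Let $Q$ be independent of $y$, let $\langle B\rangle=0$ and $g_*>0$, and let $\e^3\ll h\ll\e^2$. There is $p_0>0$ with the following property. If $p\in L^2(S,\R^3)$ has mean zero and $\|p\|_{L^2}\le p_0$, then
\[
\inf_v\Big\{\E^{\e,h}(v)-\int_{S\times I}p\cdot v\Big\}\to\min_u\Big\{\E^\rel(u)-\int_Sp\cdot u\Big\}.
\]
Almost minimizers converge to minimizers, up to translations and subsequences. Every minimizer satisfies $T(x)\in\mathcal T_*$ a.e. on $\{\secf\ne0\}$.
\end{corollary}

We now compare with earlier work. Kirchhoff's theory was derived from three-dimensional elasticity by Friesecke, James and M\"uller \cite{FJM02}, and with prestrain by Schmidt \cite{Sc}. Without prestrain, the simultaneous limit $(\e,h)\to0$ was found by Hornung, Neukamm and Vel\v ci\'c \cite{HNV} for $h\gtrsim\e$, and by Vel\v ci\'c \cite{Ve} for $\e^2\ll h\ll\e$. For $h\ll\e^2$, Cherdantsev and Cherednichenko \cite{CC} found an isometry constraint on the scale of the cell, and an energy density that is discontinuous in the bending direction. That constraint reappears in Lemma~\ref{L:blow}, and we claim no novelty for the case $B=0$. Prestrained composites were treated for $h\sim\e$ by B\"ohnlein, Neukamm, Padilla-Garza and Sander \cite{BNPS}, and the limits of that model as $h/\e$ tends to $0$ or $\infty$ are studied in \cite{BBNPR}. In all these results the limit is local, and its density is a quadratic polynomial along each line $\R\,T\otimes T$. Theorem~\ref{T:1} breaks the first property and Theorem~\ref{T:2} the second. Formula \eqref{def:frel} is a Maxwell construction of the kind used in mechanics to describe folds in tape springs \cite{SP}.

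For fixed $\e$, the arguments of \cite{FJM02,Sc} give $\E^\e$ as the $\Gamma$-limit of $\E^{\e,h}$. Hence $\E^\ho$ describes plates that are sufficiently thin in terms of $\e$. If $g_*>0$, then $\E^\ho$ and $\E^\rel$ differ on every weakly curved circular cylinder whose direction is not rational. With prestrain, the range $h\ll\e^2$ therefore contains more than one regime.

\section{Notation and preliminaries}\label{S:2}
We write $U_R$ for the open disc of radius $R$ about $0$, and $T^\perp=(-T_2,T_1)$. For a bounded convex domain $P$ we put
\[
\mathcal A(P):=\{\nabla^2\varphi\,:\,\varphi\in W^{2,2}(P),\ \det\nabla^2\varphi=0\}.
\]

\subsection{Isometric immersions and laminations}
We use the following known facts. For (a) and (c) see \cite{Ki,Pa,MP,FJM06}. Part (b) is the fundamental theorem of surface theory in the form proved in \cite{Li}.

\begin{lemma}\label{L:geo}
\begin{enumerate}[(a)]
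\item If $u\in W^{2,2}_\iso(S)$, then $\nabla^2u=n\otimes\secf$ and $\secf\in\mathcal A(S)$.
\item Every $A\in\mathcal A(S)$ is the second fundamental form of some $u\in W^{2,2}_\iso(S)$.
\item Let $A=\nabla^2\varphi\in\mathcal A(S)$. Then $\nabla\varphi$ is continuous. Every point near which $\nabla\varphi$ is not constant lies on a chord along which $\nabla\varphi$ is constant, and distinct such chords are disjoint. Together with their limits they form a lamination $\Lambda$, with $A\,T^\perp=0$ a.e. in $S_\Lambda$ and $A=0$ a.e. elsewhere.
\end{enumerate}
\end{lemma}

For $A=\secf$ we denote the lamination in (c) by $\Lambda_u$. The frame $R=(\nabla u,n)$ solves $\partial_iR=R\,\Omega_i$, where $\Omega_i$ is skew and depends linearly on $\secf$. For two isometries this gives $|\nabla(R_1R_2^t)|\le C|\secf_1-\secf_2|$. By the Poincar\'e and Sobolev inequalities, after a rigid motion of $u_2$,
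\begin{equation}\label{eq:stab}
\|u_1-u_2\|_{L^2(S)}\le C\|\secf_1-\secf_2\|_{L^1(S)}.
\end{equation}
In particular $\secf$ determines $u$ up to a rigid motion. By compactness, $\secf_n\wto\secf$ in $L^2$ implies $u_n\to u$ in $L^2$ after rigid motions.

\begin{lemma}\label{L:Z}
Let $\Lambda$ be compatible with $u$, and let $Z_T$ be the union of its chords with normal $T$. On $Z_T$ the field $\secf$ is a function of $T\cdot x$. If it is replaced there by any square integrable field $\kappa(T\cdot x)\,T\otimes T$, the result lies in $\mathcal A(S)$.
\end{lemma}
\begin{proof}
Let $\secf=\nabla^2\varphi$. Then $\nabla\varphi$ is constant on almost every chord in $Z_T$. So $\nabla\varphi$ and its translates in direction $T^\perp$ agree a.e. on $Z_T$, wherever both are defined. Hence so do their gradients. The replacement adds to $\secf$ a function of $T\cdot x$ times $T\otimes T$, which is a Hessian, and the determinant remains zero.
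\end{proof}

\subsection{Two-scale convergence}
A bounded sequence $A^\e$ in $L^2(U)$ \emph{two-scale converges} to $H\in L^2(U\times\Y)$ if $\int_UA^\e(x)\psi(x,x/\e)\,dx\to\int_{U\times Y}H\psi$ for all $\psi\in C_c^\infty(U\times\Y)$. Every bounded sequence has such a subsequence, and for bounded continuous $\zeta\ge0$ one has
\begin{equation}\label{eq:lsc}
\liminf_{\e\downarrow0}\int_U\zeta\,Q\big(\tfrac x\e,A^\e-B(\tfrac x\e)\big)\,dx\ge\int_U\zeta(x)\,\langle Q(\cdot,H(x,\cdot)-B)\rangle\,dx,
\end{equation}
see \cite{Al}. If the $A^\e$ are Hessians, then $H(x,\cdot)$ is symmetric and curl-free. Its Fourier coefficient at $k\ne0$ is therefore a multiple of $k\otimes k$. Thus, for almost every $x$ and every $T\in\mathcal S^1$,
\begin{equation}\label{eq:1d}
H(x,\cdot)\,T^\perp=0\quad\Longrightarrow\quad H(x,\cdot)=\kappa\,T\otimes T\ \text{ with }\kappa\in X_T .
\end{equation}

\subsection{Rigidity and quasiconvexity}
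\begin{lemma}[{\cite[Theorem 6]{FJM06}} and the remark following it]\label{L:FJM}
Let $U\subset\R^2$ be a bounded Lipschitz domain, let $v\in W^{1,2}(U\times I,\R^3)$, and put $\delta:=\|\dist(\nabla_hv,SO(3))\|_{L^2}$. There is $R\in W^{1,2}(U,\R^{3\times3})$ with
\[
\|\nabla_hv-R\|_{L^2}+h\|\nabla R\|_{L^2}\le C(U)\,\delta .
\]
If $\delta/h$ is sufficiently small, $R$ can be chosen with values in $SO(3)$.
\end{lemma}

For $A\in\Sym$ let $\det^+A:=\det A$ if $A$ is positive definite, and $\det^+A:=0$ otherwise. \v Sver\'ak \cite{Sv} proved that $\det^+$ is quasiconvex on symmetric matrices. Jensen's inequality for the Young measures of Hessians \cite{FM} then gives the following.

\begin{lemma}\label{L:Sv}
Let $\varphi_n\wto\varphi$ in $W^{2,2}(U)$, and let $\nabla^2\varphi_n$ generate the Young measure $\nu_x$. Then for almost every $x$ and all $P\in\Sym$,
\[
{\det}^+(\nabla^2\varphi(x)+P)\le\int{\det}^+(A+P)\,d\nu_x(A).
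\]
\end{lemma}

\section{Oscillations of second fundamental forms}\label{S:3}
The first result of this section describes two-scale limits for exact isometries on all of $S$, including the flat part of the limit.

\begin{proposition}\label{P:1}
Let $u^\e\in W^{2,2}_\iso(S)$ converge weakly in $W^{2,2}$ to $u$, and let $\secf^\e$ two-scale converge to $H$. Then there is a lamination $\Lambda$, compatible with $u$, such that for almost every $x$
\[
H(x,\cdot)=\begin{cases}\kappa(x,\cdot)\,T(x)\otimes T(x)\ \text{ with }\kappa(x,\cdot)\in X_{T(x)}&\text{if }x\in S_\Lambda,\\0&\text{otherwise.}\end{cases}
\]
\end{proposition}

The second result is its substitute in three dimensions. For $\bar A\in\mathcal C\setminus\{0\}$ we define $\tau_{\bar A}(A):=\tau$ if $A=\tau\bar A$ with $\tau>0$, and $\tau_{\bar A}(A):=0$ for all other $A$.

\begin{proposition}\label{P:2}
Let $h/\e^2\to0$, let $\E^{\e,h}(v^h)$ be bounded, and let $v^h\to u\in W^{2,2}_\iso(S)$ in $L^2$. For every convex domain $S'\Subset S$ there is a measurable family $(\nu_x)_{x\in S'}$ of probability measures on $\mathcal C$, with barycenters $\secf(x)$, such that
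\begin{gather}
\liminf_{h\downarrow0}\E^{\e,h}(v^h)\ge\int_{S'}\int f\,d\nu_x\,dx,\label{P:2:a}\\
\int\tau_{\secf(x)}\,d\nu_x\ge1\qquad\text{for a.e. }x\text{ with }\secf(x)\ne0.\label{P:2:b}
\end{gather}
\end{proposition}

The proof of Proposition~\ref{P:2} rests on two lemmas, which are proved at the end of the section. We write $\bar v^h:=\int_Iv^h\,dx_3$, and $E^h(x)$ for the energy per unit area, so that $\E^{\e,h}(v^h)=\int_SE^h$. The first lemma says that on the scale $\e$ the plate is a cylinder.

\begin{lemma}\label{L:blow}
Let $h/\e^2\to0$. Let $x_h\in\e\Z^2$ stay in a compact subset of $S$, and suppose that $E^h(x_h+\e\,\cdot)$ is bounded in $L^1_{\mathrm{loc}}(\R^2)$. Then there are $\bar R\in SO(3)$ and a field $A(y)=\kappa(T\cdot y)\,T\otimes T$ with $\kappa\in L^2_{\mathrm{loc}}(\R)$ such that, along a subsequence,
\[
(\nabla\bar v^h)(x_h+\e\,\cdot)\to(\bar Re_1,\bar Re_2),\qquad(\nabla^2\bar v^h)(x_h+\e\,\cdot)\to\bar Re_3\otimes A
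\]
in the sense of distributions, and for all $0\le\zeta\in C_c(\R^2)$
\[
\liminf_{h\downarrow0}\int\zeta(y)E^h(x_h+\e y)\,dy\ge\int\zeta\,Q(y,A-B)\,dy .
\]
\end{lemma}

\begin{lemma}\label{L:ray}
In the setting of Lemma~\ref{L:Sv}, suppose that $\nu_x$ is supported in $\mathcal C$. Then $\int\tau_{\nabla^2\varphi(x)}\,d\nu_x\ge1$ for almost every $x$ with $\nabla^2\varphi(x)\in\mathcal C\setminus\{0\}$.
\end{lemma}

\begin{proof}[Proof of Proposition~\ref{P:1}]
The lines that meet $\overline S$ form a compact metric space. Along a subsequence, the sets of lines that carry the chords of $\Lambda^\e:=\Lambda_{u^\e}$ converge in the sense of Kuratowski. Let $\Lambda$ consist of the chords cut out by the limit lines. Their union is relatively closed. They are disjoint, since a crossing inside $S$ would persist for small $\e$. So $\Lambda$ is a lamination.

If $x\notin S_\Lambda$, then $x\notin S_{\Lambda^\e}$ for small $\e$. If $x\in S_\Lambda$, then the chords of $\Lambda^\e$ through $x$, when they exist, converge to the chord of $\Lambda$ through $x$. Hence there are functions $0\le\eta^\e\le1$ with $\eta^\e\to0$ pointwise and
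\[
|\secf^\e T^\perp|\le\eta^\e|\secf^\e|\ \text{ on }S_\Lambda,\qquad|\secf^\e|\le\eta^\e|\secf^\e|\ \text{ on }S\setminus S_\Lambda .
\]
The right-hand sides tend to $0$ in $L^1$. Therefore $HT^\perp=0$ on $S_\Lambda\times\Y$, and $H=0$ elsewhere. Now apply \eqref{eq:1d}. Averaging in $y$ shows that $\Lambda$ is compatible with $u$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:2}]
We pass to a subsequence along which the energy converges to its lower limit. Fix an even function $0\le\rho\in C_c^\infty(U_1)$ with integral $1$, and put $\rho_r=r^{-2}\rho(\cdot/r)$. For $L\ge2$ define on $S'$
\[
u^{h,L}:=\rho_{L\e}*\bar v^h,\qquad\Phi^{h,L}:=\big(\nabla u^{h,L},\,\nabla^2u^{h,L},\,\rho_{L\e}*E^h\big).
\]
Since $f$ is lower semicontinuous, the set
\[
\mathcal K:=\big\{\big((Re_1,Re_2),\,Re_3\otimes A,\,E\big)\,:\,R\in SO(3),\ A\in\mathcal C,\ E\ge f(A)\big\}
\]
is closed. Let $G^h_\Theta$ be the set of $x\in S'$ at which the maximal function of $E^h$ (extended by zero) is at most $\Theta$. Then $|S'\setminus G^h_\Theta|\le C/\Theta$.

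\step1 We claim that for every $\Theta$
\begin{equation}\label{eq:claim}
\lim_{L\to\infty}\limsup_{h\downarrow0}\sup_{x\in G^h_\Theta}\dist(\Phi^{h,L}(x),\mathcal K)=0 .
\end{equation}
Otherwise there are $\eta>0$ and $L_n\to\infty$ such that, for each $n$, the distance exceeds $\eta$ at points of $G^h_\Theta$ along a sequence $h\downarrow0$. Write these points as $x_h+\e z_h$ with $x_h\in\e\Z^2$ and $z_h\in Y$. We may assume $z_h\to z_n$, and we apply Lemma~\ref{L:blow}. We obtain $R_n\in SO(3)$ and $A_n(y)=\kappa_n(T_n\cdot y)\,T_n\otimes T_n$ such that the values of $\Phi^{h,L_n}$ converge, along a subsequence, to
\[
\Phi_n=\big((R_ne_1,R_ne_2),\,R_ne_3\otimes\bar A_n,\,E_n\big),\qquad\bar A_n=\int\rho_{L_n}(y-z_n)A_n\,dy,
\]
where
\[
C\Theta\ge E_n\ge\int\rho_{L_n}(y-z_n)\,Q(y,A_n-B)\,dy .
\]
The bound on the maximal function and Lemma~\ref{L:blow} also show that the Hessians $x\mapsto A_n(L_nx)$ are bounded in $L^2(U_2)$. Along a subsequence they two-scale converge, on the scale $1/L_n$, to some $H$. We may also assume that $T_n\to T$ and that $\Phi_n$ converges. Then $HT^\perp=0$, so $H=\kappa\,T\otimes T$ with $\kappa(x,\cdot)\in X_T$ by \eqref{eq:1d}. Moreover $\bar A_n\to\mu T\otimes T$ with $\mu=\int\rho\,\langle\kappa(x,\cdot)\rangle\,dx$. By \eqref{eq:lsc} and the convexity of $f_T$,
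\[
\lim_nE_n\ge\int\rho(x)f_T(\langle\kappa(x,\cdot)\rangle)\,dx\ge f_T(\mu)\ge f(\mu T\otimes T).
\]
Thus $\lim_n\Phi_n\in\mathcal K$, which contradicts $\dist(\Phi_n,\mathcal K)\ge\eta$.

\step2 Conclusion.
By \eqref{eq:claim} we can let $L=L(h)$ tend to infinity so slowly that $L\e\to0$ and $\dist(\Phi^{h,L},\mathcal K)\to0$ in measure on $S'$. By Lemma~\ref{L:FJM}, $\nabla\bar v^h$ is within $Ch$ in $L^2$ of a field that is bounded in $W^{1,2}$. Hence
\[
\|\nabla^2u^{h,L}\|_{L^2(S')}\le C+Ch/(L\e)\le C .
\]
It follows that $u^{h,L}\wto u$ in $W^{2,2}(S')$, and that $\nabla u^{h,L}\to\nabla u$ in $L^2(S')$.

Along a subsequence, the last two components of $\Phi^{h,L}$ generate a Young measure. At almost every $x$ it is concentrated on pairs $(n(x)\otimes A,E)$ with $A\in\mathcal C$ and $E\ge f(A)$. Let $\nu_x$ be the distribution of $A$. Its barycenter is $\secf(x)$. Inequality \eqref{P:2:a} follows from $\int_{S'}\rho_{L\e}*E^h\le\E^{\e,h}(v^h)$.

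The Hessians of $e_i\cdot u^{h,L}$ generate the image of $\nu_x$ under multiplication by $e_i\cdot n(x)$. This factor is non-zero for some $i$, and $\tau_{c\bar A}(cA)=\tau_{\bar A}(A)$ for $c\ne0$. So \eqref{P:2:b} follows from Lemma~\ref{L:ray}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:blow}]
We follow the derivation of the constrained von K\'arm\'an theory in \cite{FJM06}. Put $V^h(y,x_3):=\e^{-1}v^h(x_h+\e y,x_3)$ and
\[
F^h:=\nabla_{h/\e}V^h=(\nabla_hv^h)(x_h+\e y,x_3).
\]
On each set $U_R\times I$ we have $\|\dist(F^h,SO(3))\|_{L^2}\le C_Rh$. Lemma~\ref{L:FJM}, applied with thickness $h/\e$, gives $R^h:U_R\to SO(3)$ with
\[
\|F^h-R^h\|_{L^2}\le C_Rh,\qquad\|\nabla R^h\|_{L^2}\le C_R\e .
\]
After multiplying $v^h$ by constant rotations, which converge along a subsequence, we may assume that the mean of $F^h$ over $U_1\times I$ is symmetric and positive definite. It then suffices to prove the lemma with $\bar R=\id$.

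\step1 The limit is a cylinder.
The fields $\Xi^h:=(R^h-\id)/\e$ are bounded in $W^{1,2}(U_R)$, and $\sym\Xi^h=-\frac\e2(\Xi^h)^t\Xi^h$. Along a subsequence they converge in $L^4(U_R)$ to a skew field $\Xi$. Since $(F^h-\id)/\e\to\Xi$ in $L^2$, we obtain one field $\Xi\in W^{1,2}_{\mathrm{loc}}(\R^2)$, whose first two columns form a gradient. Its upper left $2\times2$ block is a skew gradient, hence constant, and it vanishes by our normalization. So $\Xi_{3i}=-\Xi_{i3}=\partial_iw$ for $i=1,2$, with $w\in W^{2,2}_{\mathrm{loc}}(\R^2)$. This gives the two convergence statements with $A=\nabla^2w$.

The upper left block of $\e^{-2}\sym\int_I(F^h-\id)\,dx_3$ is a symmetrized gradient. Because $h/\e^2\to0$, it converges in $L^2_{\mathrm{loc}}$ to $-\frac12\nabla w\otimes\nabla w$. Saint-Venant's compatibility condition yields $\det\nabla^2w=0$ in $\R^2$.

Apply Lemma~\ref{L:geo}(c) on $U_R$. Disjoint chords of $U_R$ that meet a fixed disc $U_r$ enclose angles of at most $Cr/R$. Letting $R\to\infty$ and then $r\to\infty$, we find a single $T$ with $A\,T^\perp=0$ a.e. in $\R^2$. Hence $A=\kappa(T\cdot y)\,T\otimes T$.

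\step2 The energy.
Fix $R$ with $\operatorname{supp}\zeta\subset U_R$. We may assume that $G^h:=h^{-1}((R^h)^tF^h-\id)$ converges weakly in $L^2(U_R\times I)$ to some $G$. We use frame indifference and the expansion of $W$ on the set $\{|G^h|\le h^{-1/2}\}$, whose complement has vanishing measure. By weak lower semicontinuity,
\[
\liminf_{h\downarrow0}\int\zeta(y)E^h(x_h+\e y)\,dy\ge\int\zeta\int_IQ_3(y,G+x_3B)\,dx_3\,dy .
\]
An integration by parts in $x_3$ shows that
\[
p^h:=\frac{12}h\int_Ix_3V^h\,dx_3-\frac{e_3}\e=\int_I6\big(\tfrac14-x_3^2\big)\frac{(F^h-\id)e_3}\e\,dx_3\ \to\ \Xi e_3 .
\]
On the other hand, $\partial_ip^h=12R^h\int_Ix_3G^he_i\,dx_3$ for $i=1,2$. So the upper left block of $G_1:=12\int_Ix_3G\,dx_3$ is $-\nabla^2w$. Projecting onto functions linear in $x_3$, we get
\[
\int_IQ_3(y,G+x_3B)\,dx_3\ge\tfrac1{12}Q_3(y,G_1+B)\ge Q(y,A-B).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:ray}]
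Replacing $\varphi_n$ by $-\varphi_n$, it suffices to treat points with $\nabla^2\varphi(x)=\bar\mu\,\bar T\otimes\bar T$ and $\bar\mu>0$. For $k\ge1$ and $\delta>0$ let
\[
P:=\delta\,(\bar T^\perp\otimes\bar T^\perp-k\,\bar T\otimes\bar T),\qquad\omega_k(T):=(T\cdot\bar T)^2-k\,(T\cdot\bar T^\perp)^2 .
\]
The matrix $\mu T\otimes T+P$ has determinant $\delta\mu\,\omega_k(T)-k\delta^2$ and trace at most $\mu$. Hence $\det^+(\mu T\otimes T+P)\le\delta\,\mu_+\,\omega_k(T)_+$. For $k\delta<\bar\mu$, Lemma~\ref{L:Sv} gives
\[
\bar\mu-k\delta\le\int\mu_+\,\omega_k(T)_+\,d\nu_x .
\]
Let $\delta\downarrow0$ and then $k\to\infty$. The functions $(\omega_k)_+$ decrease to the indicator function of $\{\pm\bar T\}$, and the claim follows.
\end{proof}

\section{Proof of Theorem~\ref{T:1}}\label{S:4}
Denote the expression in braces in \eqref{def:Ehom} by $\E_\Lambda(u)$.

\subsection{Compactness and lower bound}
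\begin{proof}[Proof of (a) and (b)]
Statement (a) follows from $|\nabla^2u^\e|=|\secf^\e|$, Assumption~\ref{ass}, and the weak closedness of $W^{2,2}_\iso(S)$. For (b) we may assume that the energies converge to a finite limit, and that the hypotheses of Proposition~\ref{P:1} hold. Since $\langle\kappa(x,\cdot)\rangle=\tr\secf(x)$, inequality \eqref{eq:lsc} and the definition of $f_T$ give
\begin{equation}\label{eq:lb}
\lim_{\e\downarrow0}\E^\e(u^\e)\ge\E_\Lambda(u)
\end{equation}
for the compatible lamination $\Lambda$ provided by that proposition.
\end{proof}

\subsection{Recovery sequences and nonlocality}
\begin{proof}[Proof of (c)]
Let $u\in W^{2,2}_\iso(S)$, and let $\Lambda$ be compatible with $u$. With $Z_T$ as in Lemma~\ref{L:Z}, put
\[
A^\e(x):=\kappa_T\big(\tr\secf(x),\tfrac x\e\big)\,T\otimes T\qquad\text{for }x\in Z_T,\ T\text{ rational},
\]
and $A^\e:=\secf$ elsewhere. By \eqref{eq:fT} we have $|A^\e|\le C(1+|\secf|)$. Lemma~\ref{L:Z}, applied to one direction after another, shows that $A^\e\in\mathcal A(S)$.

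On each $Z_T$, and on the rest of $S$, both $A^\e$ and the energy density are polynomials in $\secf(x)$ whose coefficients are bounded periodic functions of $x/\e$. We pass to the limit on each of these sets and sum by dominated convergence. This gives $A^\e\wto\secf$, and the isometries $u^\e$ with $\secf^\e=A^\e$ satisfy $\E^\e(u^\e)\to\E_\Lambda(u)$. After rigid motions, $u^\e\to u$.

By a diagonal argument there is a sequence $u^\e\to u$ whose energy tends to $\inf_\Lambda\E_\Lambda(u)$. Applying \eqref{eq:lb} to it shows that the infimum is attained.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:1}]
If $g_*=0$, then $f_T(0)=c_0$ for all $T$, and $\E^\ho(u)=\int_Sf(\secf)\,dx$.

Let $g_*>0$. The flat state has energy $f_*|S|$. Fix $x_0\in S$ and a direction $T_0$ that is not rational. Let $u_n$ be the cylinder with $\secf_n=T_0\otimes T_0$ on $\{|T_0\cdot(x-x_0)|<1/n\}$ and $\secf_n=0$ elsewhere. If $\E^\ho$ were an integral functional, dominated convergence would give $\E^\ho(u_n)\to f_*|S|$.

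However, every lamination compatible with $u_n$ contains the chord through $x_0$ with normal $T_0$. Since $\mathcal T_*$ is finite, there is a disc $U\subset S$ about $x_0$ such that every chord that meets $U$ and has its normal in $\mathcal T_*$ crosses this chord. By \eqref{eq:gap},
\[
\E^\ho(u_n)\ge f_*|S|+(g_*-g')|U|-C/n.\qedhere
\]
\end{proof}

\section{Proof of Theorem~\ref{T:2}}\label{S:5}
\subsection{Compactness and lower bound}
\begin{proof}[Proof of (a) and (b)]
Bounded energy implies $\|\dist(\nabla_hv^h,SO(3))\|_{L^2}\le Ch$. So (a) is \cite[Theorem 4.1]{FJM02}.

For (b) we may assume that the energy is bounded, and we take $\nu_x$ from Proposition~\ref{P:2}. By (M) we have $f-\ell\ge0$ on $\mathcal C$. Since $f^\rel$ is an infimum of convex combinations of values of $f$, also $f^\rel-\ell\ge0$. If $\secf(x)=0$, then $\int f\,d\nu_x\ge\ell(0)=f^\rel(0)$.

If $\secf(x)\ne0$, consider $\psi(\tau):=(f^\rel-\ell)(\tau\secf(x))$ for $\tau\ge0$. This function is convex and non-negative with $\psi(0)=0$, hence non-decreasing. Moreover $f-\ell\ge\psi\circ\tau_{\secf(x)}$ on $\mathcal C$. By Jensen's inequality and \eqref{P:2:b},
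\[
\int f\,d\nu_x-\ell(\secf(x))\ge\psi\Big(\int\tau_{\secf(x)}\,d\nu_x\Big)\ge\psi(1).
\]
In both cases $\int f\,d\nu_x\ge f^\rel(\secf(x))$. Insert this in \eqref{P:2:a} and let $S'$ exhaust $S$.
\end{proof}

\subsection{Construction of recovery sequences}
We first treat deformations that consist of finitely many simple pieces. We then approximate $u$ by such deformations, concentrating its curvature on strips. The second part is in the spirit of the approximation schemes of \cite{Pa,Ho}.

\begin{definition}\label{D:conf}
A \emph{configuration} consists of finitely many chords with pairwise disjoint closures, which cut $S$ into convex pieces, and of a field $\tilde A$ on $S$. Each piece $P$ is assigned one of three types, together with a cost.
\begin{itemize}
\item[(F)] $\tilde A=0$ on $P$. The cost is $f_*|P|$.
\item[(Z)] $P$ is bounded by two chords with the same normal $T$, and $\tilde A=\mu T\otimes T$ is constant on $P$. The cost is $f_T(\mu)|P|$.
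\item[(K)] $\tilde A\in\mathcal A(P)\cap C^\infty(\overline P)$, and along each bounding chord $\tilde A$ annihilates the direction of that chord. The cost is $\int_Pf_\av(\tilde A)\,dx$.
\end{itemize}
The total cost is denoted by $\mathcal J$.
\end{definition}

Suppose that on each piece we are given a $W^{2,\infty}$ map whose gradient is a constant isometry along each bounding chord. The adjacency graph of the pieces is a tree. So, after rigid motions, these maps fit together to a map in $W^{2,\infty}(S,\R^3)$. We refer to this as \emph{gluing}. In particular, $\tilde A$ is the second fundamental form of an isometry $\tilde u$.

The main construction is the following.

\begin{lemma}[Corrugation of a flat piece]\label{L:flat}
Let $P$ be a piece of a configuration, let $T_*\in\mathcal S^1$, let $\psi\in C^\infty(\R)$ be periodic, and let $\eta>0$. Then there are $\chi\in C^\infty(\overline P,[0,1])$ with $|\{\chi\ne1\}|<\eta$ and maps $u^\e\in C^\infty(\overline P,\R^3)$ with the following properties. They are bounded in $C^2$, converge to $x\mapsto(x,0)$, are affine isometries near each bounding chord, and satisfy, uniformly on $P$,
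\[
(\nabla u^\e)^t\nabla u^\e=\id+O(\e^3),\qquad\secf^\e=\chi\,\psi''\big(\tfrac{T_*\cdot x}\e\big)\,T_*\otimes T_*+O(\e).
\]
\end{lemma}

Let $\E^+(u)$ be the infimum of $\limsup\E^{\e,h}(v^h)$ over all sequences $v^h\to u$ in $L^2$. By diagonal arguments this infimum is attained, and $\E^+$ is lower semicontinuous on $L^2$.

\begin{lemma}[Recovery of a configuration]\label{L:conf}
If $\e^3/h\to0$ or $g_*=0$, then $\E^+(\tilde u)\le\mathcal J$ for every configuration.
\end{lemma}

\begin{lemma}[Approximation by configurations]\label{L:approx}
If $u\in W^{2,2}_\iso(S)$ satisfies (D), there are configurations with $\tilde A_n\wto\secf$ in $L^2(S)$ and $\limsup_n\mathcal J_n\le\E^\rel(u)$.
\end{lemma}

The three lemmas are proved after the theorem and its corollary.

\begin{proof}[Proof of Theorem~\ref{T:2} (c)]
Take the configurations of Lemma~\ref{L:approx}. After rigid motions, $\tilde u_n\to u$ in $L^2$. By Lemma~\ref{L:conf}, $\E^+(u)\le\liminf_n\E^+(\tilde u_n)\le\E^\rel(u)$.
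\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:2}]
Put $\mathcal G(u):=\E^\rel(u)-\int_Sp\cdot u$. Here $b_T=0$. By \eqref{def:frel} and \eqref{eq:gap} there is $c>0$ with $f^\rel(\mu T\otimes T)\ge f_*+c|\mu|$ for $T\notin\mathcal T_*$.

Given $u$, let $\secf'$ equal $\secf$ on the sets $Z_T$ with $T\in\mathcal T_*$, and zero elsewhere. By Lemma~\ref{L:Z} this is a finite sum of Hessians, so it lies in $\mathcal A(S)$. The corresponding isometry $u'$ satisfies (D). By \eqref{eq:stab} we can position $u'$ so that, for small $p_0$,
\begin{equation}\label{eq:lock}
\mathcal G(u')\le\mathcal G(u)-\tfrac c2\|\secf-\secf'\|_{L^1}.
\end{equation}
Part (c) of the theorem, applied to $u'$, shows that the upper limit of the infima is at most $\inf\mathcal G$. Since $|\int p\cdot v|\le C(1+h\,\E^{\e,h}(v)^{1/2})$, almost minimizers have bounded energy. Parts (a) and (b), with Remark~\ref{R:M}, give the convergence statements. For a minimizer, \eqref{eq:lock} forces $\secf=\secf'$.
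\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:flat}]
A corrugation of amplitude $\e^2\chi$ shortens the plate in direction $T_*$ by an amount of order $\e^2\chi^2$. Where $\chi$ varies, this strain is incompatible, and it is much larger than $h$. We compensate for it by a smooth deflection $\e\phi$.

\step1 A Monge--Amp\`ere equation.
Let $m$ be the mean of $(\psi')^2$, and let $N_*=T_*^\perp$. We construct $\chi$ and $\phi$, smooth near $\overline P$, such that
\begin{equation}\label{eq:MA}
\det\nabla^2\phi=\tfrac m2\,\partial_{N_*}^2(\chi^2),
\end{equation}
and such that $\chi$ and $\nabla^2\phi$ vanish near the bounding chords.

Consider one bounding chord. Choose orthonormal coordinates $(t,s)$ such that the chord lies in $\{t=0\}$ and $P\subset\{t>0\}$. Choose $s_0$ with $|s|<s_0/10$ on $\overline S$, and put $\sigma:=1+s/s_0$. For small $d>0$ let $\chi=\chi(t)$ increase smoothly from $0$ to $1$ within $[3d,4d]$. The right-hand side of \eqref{eq:MA} is then a function $k(t)$ supported in $[3d,4d]$.

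Let $\omega$ be a smooth function such that $\omega''$ is supported in $[d,6d]$ and $\omega''(z)=z^{-3}$ on $[2d,5d]$. Let $\beta''(t)=s_0^2\,t\,k(t)$, and set
\[
\phi:=\beta(t)+\sigma\,\omega(t/\sigma).
\]
With $z=t/\sigma$ and $\xi=(1,-z/s_0)$ we have
\[
\nabla^2\phi=\beta''(t)\,e_1\otimes e_1+\frac{\omega''(z)}\sigma\,\xi\otimes\xi,\qquad\det\nabla^2\phi=\beta''(t)\,\frac{z^2\omega''(z)}{\sigma s_0^2}.
\]
On the support of $\beta''$ we have $z\in[2d,5d]$. There the determinant equals $\beta''(t)/(s_0^2t)=k(t)$, and elsewhere both vanish. Moreover $\nabla^2\phi$ is supported in $\{d/2<t<7d\}$.

For small $d$, the sets $\overline P\cap\{t\le7d\}$ that belong to different chords are disjoint and have total area less than $\eta$. The product of the functions $\chi$ and the sum of the functions $\phi$ then have the required properties.

\step2 The corrugation.
Equation \eqref{eq:MA} is Saint-Venant's condition for the existence of a smooth $V:\overline P\to\R^2$ with
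\begin{equation}\label{eq:V}
\sym\nabla V+\tfrac12\nabla\phi\otimes\nabla\phi+\tfrac m2\chi^2\,T_*\otimes T_*=0 .
\end{equation}
Let $\Psi$ be a periodic function with $\Psi'=\frac12((\psi')^2-m)$. We use the Nash--Kuiper corrugation in its von K\'arm\'an form, see \cite{LP}. With $\psi$ and $\Psi$ evaluated at $T_*\cdot x/\e$, put
\[
w:=\e\phi+\e^2\chi\psi,\qquad v:=\e^2V-\e^3\big(\chi\psi\nabla\phi+\chi^2\Psi\,T_*\big),\qquad u^\e:=(x+v,\,w).
\]
Then
\begin{align*}
\nabla w&=\e\,(\nabla\phi+\chi\psi'T_*)+O(\e^2),\\
\nabla v&=\e^2\big(\nabla V-\chi\psi'\,\nabla\phi\otimes T_*-\chi^2\Psi'\,T_*\otimes T_*\big)+O(\e^3).
\end{align*}
By \eqref{eq:V}, the terms of order $\e^2$ in $2\sym\nabla v+\nabla w\otimes\nabla w$ cancel. This gives the estimate for the metric. The estimate for $\secf^\e$ follows from $\nabla^2v=O(\e)$ and $\nabla^2w=\chi\psi''\,T_*\otimes T_*+O(\e)$.

On each set $P\cap\{t<d/2\}$ we have $\chi=0$, and $\phi$ and $V$ are affine. So $u^\e$ is affine there, and it differs from an affine isometry by an affine map of size $O(\e^3)$. We subtract this difference, multiplied by a fixed cut-off function of $t$. All estimates are preserved.
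\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:conf}]
\step1 The midsurface.
On pieces of type (K) we use $\tilde u$. On pieces of type (Z) we use the cylinder with second fundamental form $\kappa_T(\mu,x/\e)\,T\otimes T$. On pieces of type (F) we use $\tilde u$ if $g_*=0$. If $g_*>0$, we use Lemma~\ref{L:flat} with $T_*\in\mathcal T_*$. We choose $\psi$ such that $\psi''(T_*\cdot y)$ is $Y$-periodic and close in $L^2(\Y)$ to $\kappa_{T_*}(0,y)$, which has mean zero.

Gluing gives maps $u^\e\to\tilde u$ that are bounded in $W^{2,\infty}(S)$ and have metric $\id+o(h)$. They satisfy $\secf^\e(x)=H(x,x/\e)+o(1)$ uniformly. On each piece, $H$ is the product of a continuous function of $x$ and a bounded function of $y$. By the choice of $\psi$ and $\eta$ we can make $\int_S\langle Q(\cdot,H(x,\cdot)-B)\rangle\,dx$ as close to $\mathcal J$ as we wish.

\step2 The plate.
Let $n^\e$ be the unit normal of $u^\e$, and let $R^\e=(\nabla u^\e,n^\e)$. These fields are uniformly Lipschitz and lie within $o(h)$ of $SO(3)$. For $d\in C_c^\infty(S\times\Y,\R^3)$ put
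\[
v^h:=u^\e+hx_3n^\e+\tfrac12h^2x_3^2\,R^\e d(x,\tfrac x\e).
\]
Since $h/\e\to0$, we have uniformly
\[
\nabla_hv^h\,(\id+hx_3B)=R^\e\big(\id+hx_3(B-\secf^\e+d\otimes e_3)\big)+o(h).
\]
Therefore
\[
\E^{\e,h}(v^h)\to\tfrac1{12}\int_{S\times Y}Q_3(y,B-H+d\otimes e_3)\,dy\,dx .
\]
The infimum of the right-hand side over $d$ is $\int_S\langle Q(\cdot,H(x,\cdot)-B)\rangle\,dx$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{L:approx}]
\step1 Dilation.
Assume $0\in S$. For $r<1$ consider $A(x):=r\,\secf(rx)$ on $\tilde S:=r^{-1}S$. We write $A=\nabla^2\varphi$, and we denote the dilated lamination and sets by $\Lambda$, $K_\pm$ and $Z_1,Z_2,\dots$, where the $Z_j$ are the sets $Z_T$ of positive measure. Define
\[
F:=f_\av(A)-f_*\ \text{ on }K_+,\qquad F:=f^\rel(A)-f_*\ \text{ elsewhere.}
\]
As $r\uparrow1$ we have $A\to\secf$ in $L^2(S)$, and by (D) also $f_*|S|+\int_SF\to\E^\rel(u)$. So it suffices to fix $r$ and to approximate $A$ weakly with cost at most $f_*|S|+\int_SF+o(1)$. (All fields constructed below are bounded in $L^2(S)$, so that diagonal sequences can be taken.) Note that $F=0$ off the chords of $\Lambda$. Almost everywhere on $K_-$ we have
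\begin{equation}\label{eq:sub}
Q_\av(A)\le r^2g_*,\qquad F=\Sigma(A):=2\sqrt{g_*Q_\av(A)}-2\langle M\rangle:A .
\end{equation}

\step2 Covering by bands.
Let $\delta_0:=\frac12\dist(S,\partial\tilde S)$ and $\delta>0$. A \emph{band} is a set
\[
D=\{(t,s):s\in J,\ b^-(s)<t<b^+(s)\}
\]
in some orthonormal coordinates, with the following properties.
\begin{itemize}
\item $J$ is a compact interval of length at least $\delta_0$, the functions $b^\pm$ are affine, and $0<b^+-b^-\le\delta$ on $J$.
\item $\overline D\subset\tilde S$, and the two ends $\overline D\cap\{s\in\partial J\}$ do not meet $\overline S$.
\item The two sides $\overline D\cap\{t=b^\pm(s)\}$ meet $S$ and lie on chords of $\Lambda$.
\item Every chord of $\Lambda$ that meets $\overline D$ has slope $|dt/ds|\le\delta$.
\end{itemize}
By convexity, $S\cap\{b^-<t<b^+\}\subset D$. A chord of $\Lambda$ that meets $D$ cannot meet the sides. So it runs from end to end and splits $D$ into two bands.

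A chord of $\Lambda$ through a point of density one of $\tilde S_\Lambda$ is a limit of chords from both sides. If it meets $S$, it therefore runs through a band. Hence finitely many bands cover $\tilde S_\Lambda\cap S$ up to a set of measure $\delta$. Split each of them along all chords that bound one of the others. If two of the resulting bands intersect, then each lies between the bounding chords of the other, so they have the same intersection with $S$, and we keep only one. The bands are now disjoint.

Fix $j_0$, and let $\delta$ be so small that no closed band meets two of the sets $Z_1,\dots,Z_{j_0}$. After one more splitting, and a reflection of $t$ if necessary, each band that meets such a $Z_j$ has its side $t=b^-$ in $Z_j$.

\step3 Slices.
Fix a band $D$, and let $e$ be the unit vector in the $t$-direction. On a chord of slope $p$ we have $A=\gamma\,\xi_p\otimes\xi_p$, where $\gamma=\partial_t^2\varphi$ and $\xi_p=(1,-p)$. Let $G$ be the intersection of $D$ with a Borel union of chords, and let $G_s$ be its slice at height $s$. We claim that
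\begin{equation}\label{eq:slices}
a(s):=|G_s|\ \text{ is affine},\qquad\lambda:=\int_{G_s}\gamma\,dt\ \text{ is the same for a.e. }s\in J.
\end{equation}
To see this, fill each gap between neighboring chords with the segments that interpolate linearly between them. Then $D$ is foliated by segments $t=\Gamma(z,s)$, where $\Gamma$ is continuous, increasing in $z$ and affine in $s$. The gradient $\nabla\varphi$ is constant on each segment. The measures $dt$ and $\gamma\,dt$ on a slice pull back to the Stieltjes measures of $z\mapsto\Gamma(z,s)$ and $z\mapsto\partial_t\varphi(\Gamma(z,s),s)$. The first function is affine in $s$, and the second does not depend on $s$. This proves \eqref{eq:slices}.

We apply it to $G^0:=D\cap\bigcup_{j\le j_0}Z_j$ and $G^\pm:=D\cap K_\pm$, and obtain $a_i$ and $\lambda_i$ for $i\in\{0,-,+\}$. The function $a_0$ is constant, because the chords in $G^0$ are parallel.

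\step4 The configuration.
We choose affine widths $0\le w_i\le a_i$. If $\lambda_i=0$, let $w_i:=0$. Otherwise proceed as follows.
\begin{itemize}
\item Let $w_0:=\theta a_0$, where $\theta$ is the optimal fraction in \eqref{def:frel} for the matrix $(\lambda_0/a_0)\,\xi_p\otimes\xi_p$, and $p$ is the slope of $b^-$.
\item Let $w_-:=|\lambda_-|/\mu_*$, where $\mu_*:=(g_*/Q_\av(e\otimes e))^{1/2}$. By \eqref{eq:sub} we have $|\gamma|\le\mu_*$ on $G^-$ for small $\delta$. So $w_-\le a_-$, and this case occurs only if $g_*>0$.
\item Let $w_+:=a_+$.
\end{itemize}
Starting from the side $t=b^-$, place consecutive regions $\{c_i(s)<t<c_i(s)+w_i(s)\}$ in the order $0,-,+$. They fit into $D$. On the region with index $i$ put
\[
\tilde A:=\nabla^2\Big(\frac{\lambda_i(t-c_i)^2}{2w_i}\Big)=\frac{\lambda_i}{w_i}\,\xi_p\otimes\xi_p,\qquad p=c_i'+w_i'\,\frac{t-c_i}{w_i}.
\]
Since $0\le w_i\le\delta$ on $J$, we have $|p|\le C\delta$. Do this in every band, and put $\tilde A:=0$ on the rest of $S$.

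A width that is not identically zero is positive in the interior of $J$, and the ends of $D$ lie outside $\overline S$. So the boundaries of the regions are chords of $S$ which either coincide or have disjoint closures, and we have a configuration. We assign type (Z) to the regions with index $0$, type (K) to those with index $\pm$, and type (F) to all other pieces.

\step5 Estimates.
Let $\tilde F$ be the cost per unit area minus $f_*$. By the choice of the widths and the Cauchy--Schwarz inequality, almost every slice satisfies
\begin{equation}\label{eq:L2}
\int_{D_s}|\tilde A|^2\,dt\le C\int_{D_s}(1+|A|^2)\,dt .
\end{equation}
The region with index $0$ contributes to $\int_{D_s}\tilde F\,dt$ the amount
\[
a_0\Big(f^\rel\big(\tfrac{\lambda_0}{a_0}\,\xi_p\otimes\xi_p\big)-f_*\Big)\le\int_{G^0_s}F\,dt,
\]
by the convexity of $f^\rel$ along lines through $0$. For the other two regions we first replace $\xi_p$ by $e$. The definition of $\mu_*$ and the convexity of $\Sigma$ and $f_\av$ give
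\begin{align*}
w_-\Big(f_\av\big(\tfrac{\lambda_-}{w_-}\,e\otimes e\big)-f_*\Big)&=\Sigma(\lambda_-\,e\otimes e)\le\int_{G^-_s}\Sigma(\gamma\,e\otimes e)\,dt,\\
w_+\Big(f_\av\big(\tfrac{\lambda_+}{w_+}\,e\otimes e\big)-f_*\Big)&\le\int_{G^+_s}\big(f_\av(\gamma\,e\otimes e)-f_*\big)\,dt .
\end{align*}
If $\lambda_i=0$, these three inequalities hold with left-hand side $0$, since $f_\av(0)\ge f_*$. By \eqref{eq:L2}, the replacement of $\xi_p$ by $e$ causes an error of at most $C\delta\int_{D_s}(1+|A|^2)\,dt$. With $G:=G^0\cup G^-\cup G^+$ we obtain
\begin{gather*}
\int_{D_s}\tilde F\,dt\le\int_{G_s}F\,dt+C\delta\int_{D_s}(1+|A|^2)\,dt,\\
\Big|\int_{D_s}\tilde A\,dt-\int_{G_s}A\,dt\Big|\le C\delta\int_{D_s}|A|\,dt .
\end{gather*}

We integrate these estimates over the slices contained in $S$ and sum over the bands. The slices that meet $\partial S$ lie within distance $\delta$ of it, so by \eqref{eq:L2} their contribution vanishes with $\delta$. Up to a set of measure $\delta$, the sets $G$ cover all of $\tilde S_\Lambda\cap S$ except $\bigcup_{j>j_0}Z_j$. Now let $\delta\downarrow0$ and then $j_0\to\infty$. The first estimate gives $\limsup\mathcal J\le f_*|S|+\int_SF$. Since slices have length at most $\delta$, the second estimate and \eqref{eq:L2} give $\tilde A\wto A$ in $L^2(S)$.
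\end{proof}

\end{document}
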